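\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newfont{\cyr}{wncyr10 scaled 1100}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\q}{\mathfrak q}
\newcommand{\Sha}{\mbox{\cyr X}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
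\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Washington's theorem and elliptic curves]{Failure of Washington's theorem for elliptic curves\\with surjective Galois image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Washington, the $\ell$-part of the class number is bounded in the cyclotomic $\Z_p$-extension of an abelian number field when $\ell\neq p$. The analogous statement for Shafarevich--Tate groups of elliptic curves is known to fail in the presence of an $\ell$-isogeny. We prove that it also fails without one. For every odd prime $\ell$ and every prime $p\neq\ell$ we construct an elliptic curve over a CM field, with surjective mod $\ell$ representation, whose Shafarevich--Tate group over the $n$-th cyclotomic layer has $\ell$-rank at least $(p-1)p^n-O(1)$. If $p=2$ and $\ell\in\{3,5\}$, there are infinitely many such curves over every imaginary quadratic field in which $\ell$ splits. All results are unconditional.
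\end{abstract}

\subjclass[2020]{11G05, 11R23}
\keywords{Elliptic curves, Shafarevich--Tate groups, cyclotomic towers, even Galois representations}
\maketitle

\section{Introduction}

Fix an odd prime $\ell$ and a prime $p\neq\ell$. For a number field $F$, let $F_\infty$ be its cyclotomic $\Z_p$-extension and let $F_n$ be the layer of degree $p^n$ over $F$. Washington proved in \cite{Wa} that if $F$ is abelian over $\Q$ then the $\ell$-part of the class number of $F_n$ is bounded as $n\to\infty$. The same is expected for every $F$.

Now let $E$ be an elliptic curve over $F$, and replace the class group by the Shafarevich--Tate group $\Sha(E/F_n)$. Some hypothesis is needed here: T. and V. Dokchitser showed in \cite{DD} that an isogeny of degree $\ell$ can force the $\ell$-part of $\Sha(E/F_n)$ to grow without bound. Their examples are the counterpart for $\ell\neq p$ of the curves with positive $\mu$-invariant studied by Mazur, Greenberg and Drinen (\cite{Ma}, \cite[\S 5]{Gr}, \cite{Dr}). The problem that remains is the following.
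\begin{quote}
\emph{Suppose that $E[\ell]$ is irreducible, or even that $G_F\to\GL(E[\ell])$ is surjective. Is the $\ell$-part of $\Sha(E/F_n)$ bounded?}
\end{quote}
Positive results of Washington type exist for curves with complex multiplication in certain non-cyclotomic towers; see the work of Lamplugh \cite{La} and the recent paper of Tanaka \cite{Ta}. In the other direction, all the published examples of unbounded growth in a cyclotomic tower that we know of use an isogeny of $E$.

We show that the answer is negative for every pair $(\ell,p)$ as above.

\begin{theorem} \label{intro1}
There are a CM field $L$, an elliptic curve $E$ over $L$ with good reduction above $\ell$, and a constant $C$ such that, for all $n\geq0$, the representation $G_{L_n}\to\GL(E[\ell])$ is surjective and
\[ \dim_{\F_\ell}\Sha(E/L_n)[\ell]\geq(p-1)p^n-C. \]
\end{theorem}

For small $\ell$ the base field can be controlled.

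\begin{theorem} \label{intro2}
Let $\ell\in\{3,5\}$ and let $K$ be an imaginary quadratic field in which $\ell$ splits. In Theorem \ref{intro1} one can take for $L$ the compositum of $K$ and a cyclic extension of $\Q$ of degree $p$. If $p=2$ one can take $L=K$; infinitely many $j$-invariants then occur, with curves whose rank over $K_n$ is bounded.
\end{theorem}

The fields in Theorem \ref{intro2} are abelian, so their class groups do satisfy Washington's theorem. Our method needs complex places. It says nothing about the question over $\Q$ or over totally real fields.

The proof combines an argument at $\ell$ with an argument at $p$. Let $K$ be a CM field with maximal totally real subfield $k$. At $\ell$, we use curves $E/K$ such that $E[\ell]$ extends to a representation $W$ of $G_k$ on which all complex conjugations act as $-1$. This is compatible with surjectivity of the Galois image. Since $W$ has no invariants at the real places, the Greenberg--Wiles formula produces about $[k_n:\Q]$ independent Selmer classes over $K_n$ (Section \ref{sec-growth}). This count is of the same kind as those in \cite[\S 5]{Gr} and \cite{DD}; see Remark \ref{rem-isogeny}.

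One must then show that these classes do not come from rational points. We do so for a twist $A$ of $E$ by a character of $G_k$ of order $p$ (Section \ref{sec-vanishing}). Adapting the method of Mazur and Rubin (\cite{MR1}, \cite{MR2}) to characters that come from the subfield $k$, we make the $p$-primary Selmer group of $A$ vanish over $K$. By Mazur's control argument, vanishing at this single layer bounds the rank of $A$ in the whole tower.

The curves are constructed in Section \ref{sec-existence}, by means of a theorem of Moret-Bailly. The imaginary quadratic case is treated in Section \ref{sec-quadratic}, by means of a construction of Mestre. Theorems \ref{intro1} and \ref{intro2} follow by combining Theorem \ref{teo-main} with Theorems \ref{teo-existence} and \ref{teo-quadratic}, respectively.
\vskip 2mm
\noindent\emph{Convention.} The absolute Galois group of a field $F$ is $G_F$, and $\omega$ is the mod $\ell$ cyclotomic character. The letter $C$ denotes constants independent of $n$.

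\section{Review of Selmer groups and twists}

\subsection{Selmer groups}

Let $A$ be an abelian variety over a number field $F$ and let $\phi:A\to A$ be an isogeny. The \emph{Kummer image} at a place $w$ is the image of $A(F_w)/\phi A(F_w)$ in $H^1(F_w,A[\phi])$. The global classes that lie in all the Kummer images form the group $\Sel_\phi(A/F)$, and there is an exact sequence
\begin{equation} \label{descent}
0\longrightarrow A(F)/\phi A(F)\longrightarrow\Sel_\phi(A/F)\longrightarrow\Sha(A/F)[\phi]\longrightarrow0.
\end{equation}
If $w$ is finite and prime to $\deg\phi$, then both the Kummer image and the unramified subgroup $H^1_\ur(F_w,A[\phi])$ have the same order as $A(F_w)[\phi]$.

Next, let $M$ be a finite $\F_\ell[G_F]$-module and put $M^*:=\Hom(M,\mu_\ell)$. Let $\mathcal L_v\subset H^1(F_v,M)$ be subspaces, equal to $H^1_\ur(F_v,M)$ for almost all $v$, and let $H^1_{\mathcal L}(F,M)$ be the Selmer group they define. The Greenberg--Wiles formula (\cite[Theorem 8.7.9]{NSW}) gives
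\begin{equation} \label{GW}
\dim H^1_{\mathcal L}(F,M)\geq-\dim H^0(F,M^*)+\sum_v\bigl(\dim\mathcal L_v-\dim H^0(F_v,M)\bigr),
\end{equation}
where $v$ runs over all places of $F$.

\subsection{Twists}

From now on $K$ is a CM field, $k$ is its maximal totally real subfield, $d:=[k:\Q]$, and $\sigma$ generates $\Gal(K/k)$. Note that $K_n=Kk_n$ and that $k_n$ is totally real. For a place $w$ of $K$ we write $\bar w:=\sigma w$.

Put $\cO:=\Z[\zeta_p]$ and $\lambda:=1-\zeta_p$; thus $\cO=\Z$ and $\lambda=2$ when $p=2$. Let $E$ be an elliptic curve over $K$ and let $\chi:G_k\to\mu_p\subset\cO^\times$ be a character. The twist $A=E_\chi$ (see \cite{MRS}) is the abelian variety over $K$ of dimension $p-1$ with
\[ A(\bar K)=\cO\otimes_\Z E(\bar K), \]
on which $g\in G_K$ acts as $\chi(g)\otimes g$. The ring $\cO$ acts on $A$. For $p=2$ this is the usual quadratic twist. Since $\chi\equiv1\pmod\lambda$, the map $P\mapsto(p/\lambda)\otimes P$ is a $G_K$-isomorphism $E[p]\simeq A[\lambda]$, by which we identify the two modules.

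Suppose that $\chi|_{G_K}$ cuts out an extension $L/K$ of degree $p$. Then the embedding $\Z[\Gal(L/K)]\hookrightarrow\Z\times\cO$ induces an isogeny of $p$-power degree
\begin{equation} \label{isogeny}
\Res_{L/K}E\longrightarrow E\times A.
\end{equation}

The next lemma is standard (cf. \cite{MR1}, \cite{MR2}).

\begin{lemma} \label{lemma-local}
Let $w$ be a finite place of $K$. Let $\mathcal K_w(E)$ and $\mathcal K_w(A)$ be the Kummer images in $H^1(K_w,E[p])$ attached to $(E,p)$ and $(A,\lambda)$.
\begin{itemize}
\item[(a)] If $\chi$ is trivial at $w$, then $\mathcal K_w(A)=\mathcal K_w(E)$.
\item[(b)] Suppose that $w\nmid p$ and $\chi$ is unramified at $w$. If $E$ has good reduction at $w$, or split multiplicative reduction with $p\nmid\ord_w(j_E)$, then $\mathcal K_w(A)=\mathcal K_w(E)=H^1_\ur(K_w,E[p])$.
\item[(c)] If $w\nmid p$, $\chi$ is ramified at $w$ and $E$ has good reduction at $w$, then
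\[ \mathcal K_w(A)\cap H^1_\ur(K_w,E[p])=0. \]
\end{itemize}
\end{lemma}

\begin{proof} In (a) we have $A(K_w)=\cO\otimes E(K_w)$. If $pQ=P$ and $x\in\cO$, then $\lambda\cdot\bigl((px/\lambda)\otimes Q\bigr)=x\otimes P$. Hence the class of $x\otimes P$ is $(x\bmod\lambda)$ times the class of $P$, and (a) follows.

In (b) the group $E(K_w^\ur)$ is $p$-divisible, so $A(K_w^\ur)=\cO\otimes E(K_w^\ur)$ is $\lambda$-divisible. Both Kummer images are therefore contained in $H^1_\ur$, and they have the same order as $H^1_\ur$.

In (c) inertia acts on $A[p^\infty]$ through $\chi$, so $A(K_w^\ur)[p^\infty]=A[\lambda]$. Since $w\nmid p$, every element of $A(K_w)/\lambda A(K_w)$ is represented by a point $P$ of $p$-power order. If the class of $P$ is unramified, then $P=\lambda Q$ with $Q\in A(K_w^\ur)$. The point $Q$ has $p$-power order, so $Q\in A[\lambda]$ and $P=0$. \end{proof}

\subsection{Admissible curves}

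\begin{definition} \label{def-adm}
An elliptic curve $E/K$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item The prime $\ell$ splits completely in $K$, the curve $E$ has good reduction above $\ell$, and $G_K\to\GL(E[\ell])$ is surjective.
\item There is an $\F_\ell[G_k]$-module $W$ with $W|_{G_K}\simeq E[\ell]$ on which every complex conjugation acts as $-1$.
\item At each place $w\mid p$ the curve $E$ is a Tate curve, and its parameter $q_w$ is such that $N_{K_w/\Q_p}(q_w)$ is not a power of $p$ times a root of unity.
\item The $G_K$-module $E[p]$ is irreducible.
\item There is a finite place $v_0\nmid\ell p$ of $k$, split into places $w_0,\bar w_0$ of $K$, such that $E$ has good reduction at $\bar w_0$ and split multiplicative reduction at $w_0$, with $p\nmid\ord_{w_0}(j_E)$.
\end{enumerate}
\end{definition}

Conditions (1) and (2) will make the $\ell$-Selmer groups grow. Conditions (3)--(5) will be used to bound ranks.

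\section{Growth of $\ell$-Selmer groups} \label{sec-growth}

In this section $E/K$ satisfies (1) and (2) in Definition \ref{def-adm}.

\begin{lemma} \label{lemma-flat}
Let $F$ be a finite unramified extension of $\Q_\ell$ and let $B_1,B_2$ be abelian varieties over $F$ with good reduction. Every $G_F$-isomorphism $B_1[\ell]\simeq B_2[\ell]$ identifies the Kummer images for multiplication by $\ell$.
\end{lemma}

\begin{proof} Let $\mathcal B_i$ be the N\'eron model of $B_i$. By Lang's theorem $H^1(\cO_F,\mathcal B_i)=0$, so the Kummer image is the image of $H^1_{\rm fppf}(\cO_F,\mathcal B_i[\ell])$. The ramification index of $F$ is less than $\ell-1$. By Raynaud's theorem (\cite[Corollaire 3.3.6]{Ra}), the given isomorphism therefore extends to an isomorphism $\mathcal B_1[\ell]\simeq\mathcal B_2[\ell]$. \end{proof}

\begin{proposition} \label{prop-growth}
Let $\chi:G_k\to\mu_p$ be trivial at the places above $\ell$ and $\infty$, and put $A:=E_\chi$. Then
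\[ \dim_{\F_\ell}\Sel_\ell(A/K_n)\geq(p-1)dp^n-C. \]
\end{proposition}

\begin{proof} Let $M:=\cO\otimes_\Z W$, with $g\in G_k$ acting as $\chi(g)\otimes g$. Then $\dim M=2(p-1)$, complex conjugations act on $M$ as $-1$, and $M|_{G_K}\simeq A[\ell]$. Let $\Sigma$ be a finite set of finite places of $k$, prime to $\ell$, containing those below the bad places of $A$ and those prime to $\ell$ at which $M$ ramifies. Every prime is finitely decomposed in $k_\infty$, so the number of places of $k_n$ above $\Sigma$ is at most some $s$ independent of $n$.

Put $F:=k_n$. We define local conditions $\mathcal L_v\subset H^1(F_v,M)$ and compute the terms $\delta_v:=\dim\mathcal L_v-\dim H^0(F_v,M)$ in \eqref{GW}.
\begin{itemize}
\item If $v$ is archimedean, put $\mathcal L_v:=0$. Since $v$ is real and $\ell$ is odd, $H^0(F_v,M)=0$. Thus $\delta_v=0$.
\item If $v$ lies above $\Sigma$, put $\mathcal L_v:=0$. Then $\delta_v\geq-2(p-1)$.
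\item If $v\mid\ell$, there are two $k$-embeddings $K\hookrightarrow F_v$, corresponding to the two places of $K_n$ above $v$. Base change of $A$ along them gives abelian varieties $B_1,B_2$ over $F_v$ with good reduction, together with isomorphisms $B_i[\ell]\simeq M|_{G_{F_v}}$. As $p\neq\ell$, the field $F_v$ is unramified over $\Q_\ell$. By Lemma \ref{lemma-flat} the two Kummer images in $H^1(F_v,M)$ coincide, and we let $\mathcal L_v$ be this subspace. The group $B_1(F_v)$ has a subgroup of finite index isomorphic to $\cO_{F_v}^{\,p-1}$, so $\delta_v=(p-1)[F_v:\Q_\ell]$.
\item At every other place put $\mathcal L_v:=H^1_\ur(F_v,M)$. Then $\delta_v=0$.
\end{itemize}
Inequality \eqref{GW} now gives
\[ \dim H^1_{\mathcal L}(F,M)\geq(p-1)\bigl([F:\Q]-2s-2\bigr). \]
Restriction from $F$ to $K_n$ is injective, because $[K_n:F]=2$ is prime to $\ell$. It maps $H^1_{\mathcal L}(F,M)$ into $\Sel_\ell(A/K_n)$. Indeed, the restricted classes are zero above $\Sigma$, lie in the Kummer images above $\ell$, and are unramified at the remaining finite places, where $A$ has good reduction. Since $[F:\Q]=dp^n$, the proposition follows. \end{proof}

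\begin{corollary}
$\dim_{\F_\ell}\Sel_\ell(E/K_n)\geq dp^n-C$.
\end{corollary}

\begin{proof} Take $\chi=1$, so that $A=E^{p-1}$. \end{proof}

Conditions (1) and (2) do not involve $p$. Hence the $\ell$-Selmer groups of one such curve are unbounded in the cyclotomic $\Z_p$-extension for all $p\neq\ell$ at once.

\begin{remark} \label{rem-isogeny}
Although $E$ has no isogeny of degree $\ell$, the module $W$ is the kernel of an isogeny of the abelian surface $\Res_{K/k}E$. From this point of view, Proposition \ref{prop-growth} is an instance of the growth caused by isogenies of abelian varieties that is studied in \cite{DD}.
\end{remark}

\section{Vanishing of $p$-Selmer groups} \label{sec-vanishing}

In this section $E/K$ is admissible. Put
\[ V:=E[p],\qquad V':=E^\sigma[p],\qquad\Omega:=K(V,V'). \]
The field $\Omega$ contains $\mu_p$. The curve $E^\sigma$ over $K_w$ is identified with the curve $E$ over $K_{\bar w}$.

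\subsection{Auxiliary primes}

\begin{lemma} \label{lemma-image}
One has $\Gal(\Omega/K(\mu_p))=\SL(V)\times\SL(V')$, and this group is generated by the inertia groups of the places above $v_0$. Moreover, $H^1(\Gal(\Omega/K),V)=0$.
\end{lemma}

\begin{proof} By the Weil pairing, $\Gal(\Omega/K(\mu_p))$ is contained in $\SL(V)\times\SL(V')$. It contains the inertia groups above $v_0$, since $v_0\nmid p$. By condition (5), an inertia group above $w_0$ is generated by an element $(u,1)$ with $u$ unipotent and non-trivial. As $V$ is irreducible, some Galois conjugate of $u$ fixes a different line. Two such unipotent elements generate $\SL(V)$. So the inertia groups above $w_0$ generate $\SL(V)\times1$. In the same way, those above $\bar w_0$ generate $1\times\SL(V')$.

Let $N$ be $\{\pm1\}\times1$ if $p$ is odd, and the subgroup of order $3$ of $\SL(V)\times1$ if $p=2$. Then $N$ is normal in $\Gal(\Omega/K)$, its order is prime to $p$, and $V^N=0$. The last assertion follows by inflation--restriction. \end{proof}

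Fix elements $\varepsilon\in\SL(V)$ and $\varepsilon'\in\SL(V')$ without non-zero fixed vectors: take $-1$ if $p$ is odd, and elements of order $3$ if $p=2$. Fix also a non-trivial unipotent $u\in\SL(V)$. Let $S$ be the set of places of $k$ that divide $\ell p\infty$, ramify in $K$, or lie below a bad place of $E$. In particular $v_0\in S$.

Let $\q\notin S$ be a prime of $k$ that splits completely in $K(\mu_p)$. We say that $\q$ has \emph{type $0$} (respectively, \emph{type $1$}) if, for some place $w\mid\q$ of $K$, the Frobenius class of $w$ in $\Gal(\Omega/K)$ contains $(\varepsilon,\varepsilon')$ (respectively, $(u,\varepsilon')$). At any finite place $w'\nmid p$, local duality and the Euler characteristic formula give $\dim H^1(K_{w'},V)=2\dim H^0(K_{w'},V)$. Therefore:
\begin{itemize}
\item in type $0$, $H^1(K_w,V)=H^1(K_{\bar w},V)=0$;
\item in type $1$, $H^1(K_{\bar w},V)=0$, and $H^1_\ur(K_w,V)\simeq V/(u-1)V$ is a line.
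\end{itemize}

\begin{lemma} \label{lemma-primes}
Let $r:=\dim_{\F_p}\Sel_p(E/K)$. There are distinct primes $\q_1,\dots,\q_r$ of type $1$, with places $w_i\mid\q_i$ as above, such that localization is an isomorphism
\begin{equation} \label{loc-iso}
\Sel_p(E/K)\overset\simeq\longrightarrow\bigoplus_{i=1}^rH^1_\ur(K_{w_i},V).
\end{equation}
Every class in $H^1(K,V)$ that lies in $\mathcal K_w(E)$ for all finite $w\notin\{w_1,\dots,w_r\}$ belongs to $\Sel_p(E/K)$.
\end{lemma}

\begin{proof} Let $c$ be a cocycle representing a non-zero Selmer class. By Lemma \ref{lemma-image}, $c|_{G_\Omega}$ is a non-zero $G_K$-equivariant homomorphism to $V$. It is surjective because $V$ is irreducible. Choose $\tau\in G_K$ lifting $(u,\varepsilon')$. For $h\in G_\Omega$ we have $c(h\tau)=c(h)+c(\tau)$, so after changing the lift we may assume that $c(\tau)\notin(u-1)V$. By Chebotarev's theorem, there are infinitely many primes of type $1$ such that $c$ is non-zero at the corresponding place $w$. Apply this successively to a non-zero class killed by the localizations already chosen. After $r$ steps we obtain \eqref{loc-iso}.

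For the second assertion, recall that the Kummer images of $E$ are their own annihilators under local duality. By global reciprocity, the image of the given class in $\bigoplus_iH^1(K_{w_i},V)/H^1_\ur$ is orthogonal to the image of $\Sel_p(E/K)$ in $\bigoplus_iH^1_\ur(K_{w_i},V)$. By \eqref{loc-iso}, it is zero. \end{proof}

\subsection{The twisting character}

Fix $\q_1,\dots,\q_r$ as in Lemma \ref{lemma-primes}, and fix a prime $\q_0$ of type $0$.

\begin{lemma} \label{lemma-character}
There is a character $\chi:G_k\to\mu_p$ that is trivial at the places in $S\smallsetminus\{v_0\}$, unramified at $v_0$, ramified at $\q_0,\dots,\q_r$, and otherwise ramified only at primes of type $0$.
\end{lemma}

\begin{proof} Put $T:=S\cup\{\q_0,\dots,\q_r\}$ and consider the finite group
\[ U:=\bigl\{a\in k^\times/k^{\times p}\;\big|\;\ord_v(a)\equiv0\ (\mathrm{mod}\ p)\text{ for all }v\notin T\bigr\}. \]
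Let $U_0\subset U$ consist of the elements that are local $p$-th powers at every prime of type $0$ outside $T$. Since $U$ is finite, $U_0$ is already cut out by a finite set $T'$ of such primes. By Poitou--Tate duality (\cite[I, Theorem 4.10]{Mi}), a family of characters $\chi_v:k_v^\times\to\mu_p$, for $v\in T$, comes from a character $G_k\to\mu_p$ unramified outside $T\cup T'$ if and only if
\begin{equation} \label{obstruction}
\prod_{v\in T}\chi_v(a)=1\qquad\text{for all }a\in U_0.
\end{equation}
Take $\chi_v=1$ for $v\in S\smallsetminus\{v_0\}$. For $0\leq i\leq r$ choose a ramified character $\chi_{\q_i}$; this is possible because $\mu_p\subset k_{\q_i}$. It remains to choose $\chi_{v_0}$.

Let $a\in U_0$, and let $\kappa_a:G_{K(\mu_p)}\to\mu_p$ be its Kummer character. By Chebotarev's theorem and the definition of $U_0$, the character $\kappa_a$ kills every lift of $(\varepsilon,\varepsilon')$. These lifts form a coset of $G_\Omega$, so $\kappa_a$ factors through $\Gal(\Omega/K(\mu_p))$. Suppose in addition that $p\mid\ord_{v_0}(a)$. Then $\kappa_a$ is unramified above $v_0$, hence trivial by Lemma \ref{lemma-image}. So $a$ is a $p$-th power in $K(\mu_p)$, and therefore in each $k_{\q_i}$.

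This shows that the homomorphism $a\mapsto\prod_i\chi_{\q_i}(a)$ on $U_0$ factors through $\ord_{v_0}:U_0\to\Z/p\Z$. We can thus choose an unramified $\chi_{v_0}$ for which \eqref{obstruction} holds. \end{proof}

Fix such a character $\chi$ and put $A:=E_\chi$.

\begin{proposition} \label{prop-vanishing}
$\Sel_{p^\infty}(A/K)=0$.
\end{proposition}

\begin{proof} We first check that $\mathcal K_w(A)=\mathcal K_w(E)$ for every finite $w\notin\{w_1,\dots,w_r\}$. Above $S\smallsetminus\{v_0\}$ this is Lemma \ref{lemma-local}(a). At $\bar w_1,\dots,\bar w_r$ and above the primes of type $0$, the group $H^1(K_w,V)$ is zero. At all the remaining places, including $w_0$ and $\bar w_0$, Lemma \ref{lemma-local}(b) applies.

Let $c\in\Sel_\lambda(A/K)$. By Lemma \ref{lemma-primes}, $c$ belongs to $\Sel_p(E/K)$, so it is unramified at $w_1,\dots,w_r$. By Lemma \ref{lemma-local}(c) it is zero at these places, and \eqref{loc-iso} gives $c=0$. Now \eqref{descent} shows that $A(K)=\lambda A(K)$ and $\Sha(A/K)[\lambda]=0$. Since $p\cO=\lambda^{p-1}\cO$, the group $A(K)$ is finite and $\Sha(A/K)[p^\infty]=0$. \end{proof}

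\subsection{Ranks and Shafarevich--Tate groups}

The next result is obtained by Mazur's control argument (\cite{Ma}; see \cite[\S 3]{Gr} for multiplicative reduction). We include the proof, since $A$ need not be an elliptic curve.

\begin{corollary} \label{coro-rank}
The rank of $A(K_n)$ is bounded.
\end{corollary}

\begin{proof} Put $\Gamma:=\Gal(K_\infty/K)$. We have $A(K)[\lambda]=V^{G_K}=0$ and $\Gamma$ is a pro-$p$ group, so $A(K_\infty)[p]=0$. Hence restriction is an isomorphism $H^1(K,A[p^\infty])\simeq H^1(K_\infty,A[p^\infty])^\Gamma$. By Proposition \ref{prop-vanishing}, it follows that $\Sel_{p^\infty}(A/K_\infty)^\Gamma$ embeds in $\prod_wJ_w$, where
\[ J_w:=\ker\bigl(H^1(K_w,A)\longrightarrow H^1(K_wK_\infty,A)\bigr). \]
The groups $J_w$ are $p$-primary. They vanish at the archimedean places, which are complex, and at the good places prime to $p$, by Lang's theorem. They are finite for all $w\nmid p$, because $H^1(K_w,A)[p^\infty]$ is then finite.

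Let $w\mid p$. Over $K_w$ we have $A\simeq E^{p-1}$. Let $K'$ be a finite subextension of $K_wK_\infty/K_w$. By Tate's local duality (\cite[I, \S 3]{Mi}), the kernel of $H^1(K_w,E)\to H^1(K',E)$ is dual to
\[ E(K_w)/N_{K'/K_w}E(K')=K_w^\times\big/q_w^\Z N_{K'/K_w}(K'^\times)\simeq\Gal(K'/K_w)\big/\langle\mathrm{rec}(q_w)\rangle, \]
where $\mathrm{rec}$ is the local reciprocity map. Up to inversion, $\mathrm{rec}(q_w)$ acts on $\mu_{p^\infty}$ through the unit part of $N_{K_w/\Q_p}(q_w)$. By condition (3), its image in $\Gal(K_wK_\infty/K_w)\simeq\Z_p$ is non-trivial. The displayed groups therefore have bounded order, and $J_w$ is finite.

Thus $\Sel_{p^\infty}(A/K_\infty)^\Gamma$ is finite. By Nakayama's lemma and the structure theorem, the Pontryagin dual of $\Sel_{p^\infty}(A/K_\infty)$ is a finitely generated torsion $\Z_p[\![\Gamma]\!]$-module. In particular it has finite $\Z_p$-rank. This rank bounds that of $A(K_n)$, because $A(K_n)\otimes\Q_p/\Z_p$ injects into $\Sel_{p^\infty}(A/K_\infty)$. \end{proof}

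\begin{theorem} \label{teo-main}
Let $E/K$ be admissible. There is a totally real cyclic extension $k'/k$ of degree $p$, split above $\ell$, such that the CM field $L:=Kk'$ has the following properties.
\begin{itemize}
\item[(a)] For all $n$, the representation $G_{L_n}\to\GL(E[\ell])$ is surjective and
\[ \dim_{\F_\ell}\Sha(E/L_n)[\ell]\geq(p-1)dp^n-C. \]
\item[(b)] Suppose that $p=2$, and let $A/K$ be the quadratic twist of $E$ by $L/K$. Then $A$ has good reduction above $\ell$, the rank of $A(K_n)$ is bounded, the representations $G_{K_n}\to\GL(A[\ell])$ are surjective, and
\[ \dim_{\F_\ell}\Sha(A/K_n)[\ell]\geq2^nd-C. \]
\end{itemize}
\end{theorem}

\begin{proof} Let $k'$ be the field cut out by $\chi$, and let $A=E_\chi$. The field $k'$ is totally real and split above $\ell$, since $\chi$ is trivial above $\ell\infty$. By \eqref{descent},
\[ \dim\Sha(A/K_n)[\ell]\geq\dim\Sel_\ell(A/K_n)-\operatorname{rank}A(K_n)-2(p-1). \]
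Proposition \ref{prop-growth} and Corollary \ref{coro-rank} therefore give
\begin{equation} \label{sha-A}
\dim\Sha(A/K_n)[\ell]\geq(p-1)dp^n-C.
\end{equation}
The extension $L/K$ ramifies above $\q_0$, so it has degree $p$ and is linearly disjoint from $K_\infty$. Thus $L_n=LK_n$. The isogeny \eqref{isogeny} has degree prime to $\ell$, so
\[ \Sha(E/L_n)[\ell]\simeq\Sha(E/K_n)[\ell]\oplus\Sha(A/K_n)[\ell]. \]
Together with \eqref{sha-A}, this proves the inequalities in (a) and (b).

Since $L_n/K$ is abelian, the image of $G_{L_n}$ in $\GL(E[\ell])$ contains the commutator subgroup, which is $\SL(E[\ell])$. Its determinant is surjective because $\ell$ is unramified in $L_n$. So the image is all of $\GL(E[\ell])$. If $p=2$, then $A[\ell]\simeq E[\ell]$ as $G_{L_n}$-modules, which gives the surjectivity in (b). Finally, $A$ has good reduction above $\ell$ because $\chi$ is trivial there. \end{proof}

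\section{Existence of admissible curves} \label{sec-existence}

We use the following form of a theorem of Moret-Bailly (\cite[Th\'eor\`eme 1.3]{MB}). Let $Z$ be a smooth geometrically connected variety over $\Q$. For each $v$ in a finite set of places of $\Q$, let $\mathcal U_v\subset Z(\Q_v)$ be open and non-empty. Then there are a number field $k$, in which all these places split completely, and a point $z\in Z(k)$ whose image under every embedding $k\hookrightarrow\Q_v$ lies in $\mathcal U_v$.

\subsection{A parameter space}

Fix an imaginary quadratic field $\mathcal K$ in which $\ell$ and $p$ split, and let $\eta$ be its quadratic character. Consider the $G_\Q$-module
\begin{equation} \label{W0}
W_0:=\F_\ell(\omega)\oplus\F_\ell(\eta).
\end{equation}
Complex conjugation acts on $W_0$ as $-1$. Fix an isomorphism $\wedge^2W_0\simeq\mu_\ell$ over $\mathcal K$. Its conjugate under $\Gal(\mathcal K/\Q)$ is its negative.

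A \emph{triple} over a $\Q$-scheme $B$ consists of:
\begin{itemize}
\item an $\F_\ell$-local system $W$ of rank $2$ on $B$, with an isomorphism $\wedge^2W\simeq\wedge^2W_0$;
\item an elliptic curve $E$ over $B_{\mathcal K}$;
\item an isomorphism $W\simeq E[\ell]$ over $B_{\mathcal K}$ under which $\wedge^2W\simeq\mu_\ell$ becomes the Weil pairing.
\end{itemize}

\begin{lemma} \label{lemma-Z}
There are a smooth geometrically connected variety $Z$ over $\Q$ and a triple over $Z$ such that every triple over a field $F$ of characteristic zero is the fibre at some point of $Z(F)$.
\end{lemma}

\begin{proof} Let $Y/\mathcal K$ be the moduli scheme of elliptic curves $E$ with a symplectic isomorphism $W_0\simeq E[\ell]$. Since $\ell\geq3$, this is a fine moduli scheme, and it is a smooth geometrically connected affine curve. The surface $R:=\Res_{\mathcal K/\Q}Y$ classifies the triples with $W=W_0$. The finite \'etale $\Q$-group $H:=\SL(W_0)$ acts on $R$ and on the universal triple. Choose an embedding $H\hookrightarrow\GL_N$ over $\Q$ and put
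\[ Z:=(R\times\GL_N)/H. \]
The diagonal action of $H$ is free. Hence $Z$ is smooth and geometrically connected, and the universal triple descends to $Z$.

Given a triple over $F$, let $P$ be the $H$-torsor of isomorphisms $W_0\simeq W$ compatible with $\wedge^2$. The triple defines an equivariant map $P\to R$. By Hilbert's Theorem 90 there is also an equivariant map $P\to\GL_N$. Their product descends to the required point of $Z(F)$. \end{proof}

\subsection{Local conditions}

\begin{lemma} \label{lemma-frob}
Let $g\in\SL_2(\Z/\ell p\Z)$. For every sufficiently large prime $t\equiv1\pmod{\ell p}$, there is an elliptic curve over $\Q_t$ with good reduction on whose $\ell p$-torsion Frobenius acts as $g$ in a suitable basis.
\end{lemma}

\begin{proof} Twist by $g$ a geometrically connected component of the modular curve of full level $\ell p$ over $\F_t$. By the Weil bound, the twist has a non-cuspidal rational point when $t$ is large. Lift the corresponding elliptic curve to $\Z_t$. \end{proof}

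\begin{theorem} \label{teo-existence}
There are a CM field $K$ and an admissible elliptic curve over $K$.
\end{theorem}

\begin{proof} Suppose that a prime $v$ splits in $\mathcal K$. The two embeddings $\mathcal K\hookrightarrow\Q_v$ give opposite identifications of $\wedge^2W_0$ with $\mu_\ell$. So we obtain a triple over $\Q_v$ from any two elliptic curves $E',E''$ over $\Q_v$ with a $G_{\Q_v}$-isomorphism $E'[\ell]\simeq E''[\ell]$ that inverts the Weil pairing.

Choose distinct large primes $t_0,t_1,t_2\equiv1\pmod{\ell p}$ that split in $\mathcal K$. We specify the following local triples.
\begin{itemize}
\item At $\infty$, take $W=W_0$ and any elliptic curve over $\C$.
\item At $\ell$, let $E'=E''$ be the canonical lift of an ordinary curve over $\F_\ell$. Its $\ell$-torsion is a direct sum of two lines, so it has an automorphism of determinant $-1$.
\item At $p$, let $E'=E''$ be the Tate curve with parameter $(p+p^3)^\ell$. Its $\ell$-torsion is $\mu_\ell\oplus\Z/\ell\Z$, which again has such an automorphism.
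\item At $t_0$, let $E'$ be the Tate curve with parameter $t_0^\ell$, and let $E''$ be given by Lemma \ref{lemma-frob} with $g=1$. Galois acts trivially on both $E'[\ell]$ and $E''[\ell]$.
\item At $t_1$, let $E'$ and $E''$ be the Tate curves with parameters $t_1$ and $t_1^{\ell-1}$. The isogeny $x\mapsto x^{\ell-1}$ has degree $\ell-1$, so it inverts the Weil pairing on $\ell$-torsion.
\item At $t_2$, let $E'=E''$ be given by Lemma \ref{lemma-frob}, for an element $g$ whose characteristic polynomial is irreducible modulo both $\ell$ and $p$. The centralizer of $g$ in $\GL_2(\F_\ell)$ is isomorphic to $\F_{\ell^2}^\times$, and it contains an element of determinant $-1$.
\end{itemize}
By Lemma \ref{lemma-Z}, each of these triples comes from a point $z_v\in Z(\Q_v)$. On a small neighbourhood $\mathcal U_v$ of $z_v$, the Galois module $W$ and the $\ell p$-torsion of the curves are constant up to isomorphism. For finite $v$ we may also assume that good reduction, split multiplicative reduction and the valuations of Tate parameters are preserved on $\mathcal U_v$. Condition (3) is open and holds for the parameter $(p+p^3)^\ell$, so we may assume that it holds on $\mathcal U_p$.

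Moret-Bailly's theorem gives a totally real field $k$, in which $\ell,p,t_0,t_1,t_2$ split completely, and a point $z\in Z(k)$ satisfying all these local conditions. Put $K:=k\mathcal K$, and let $W$ and $E/K$ form the fibre at $z$.

Conditions (2), (3) and (5) follow from the choices at $\infty$, $p$ and $t_0$, respectively. The choice at $t_2$ makes $E[p]$ and $E[\ell]$ irreducible, which gives (4). The choice at $t_1$ puts a non-trivial unipotent element in the mod $\ell$ image, so this image contains $\SL(E[\ell])$. Its determinant is surjective, since $\ell$ splits completely in $K$. Together with the choice at $\ell$, this gives (1). \end{proof}

\section{Results over imaginary quadratic fields} \label{sec-quadratic}

In this section $\ell\in\{3,5\}$, and $K$ is an imaginary quadratic field in which $\ell$ splits. Let $\eta$ be the quadratic character of $K$ and define $W_0$ by \eqref{W0}. We first construct the representation $W$, and then the curve.

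\subsection{Even representations with large image}

We use the following result of Mestre (\cite{Me}; see also \cite[\S 9.3]{Se}). For every monic quintic $P\in\Q[X]$ in a certain non-empty Zariski open set, there is a polynomial $Q\in\Q[X]$ of smaller degree, prime to $P$, with the following properties: the cover $P/Q:\PP^1\to\PP^1$ is \'etale above $0$, its geometric monodromy group is $A_5$, and its non-trivial inertia groups are generated by $3$-cycles. The Brauer group argument in the next proof is the one used in \emph{loc.\ cit.} for the double covers of alternating groups.

\begin{proposition} \label{prop-even}
Let $T$ be a finite set of places of $\Q$. There is a representation $W:G_\Q\to\GL_2(\F_\ell)$ with determinant $\omega\eta$, surjective on $G_K$, and isomorphic to $W_0$ on $G_{\Q_v}$ for every $v\in T$.
\end{proposition}

\begin{proof} Put $m:=4$ if $\ell=3$ and $m:=5$ if $\ell=5$. Identify $\PGL_2(\F_\ell)$ with $S_m$, so that $\PSL_2(\F_\ell)$ becomes $A_m$. Projectivization and the determinant give a central extension
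\begin{equation} \label{central}
1\longrightarrow\{\pm1\}\longrightarrow\GL_2(\F_\ell)\longrightarrow\bar G\longrightarrow1,
\end{equation}
where
\[ \bar G:=\Bigl\{(s,a)\in S_m\times\F_\ell^\times\;\Big|\;\sgn(s)=\Bigl(\frac a\ell\Bigr)\Bigr\}. \]

The projectivization of $W_0$ defines an \'etale $\Q$-algebra of degree $m$. If $m=4$, multiply it by $\Q$, so that in both cases we have an algebra of degree $5$. The characteristic polynomials of its generators are Zariski dense among monic quintics, so Mestre's result applies to one of them, say $P$. If $m=5$, let $B\subset\PP^1$ be the complement of the branch locus of $P/Q$, with base point $b_0:=0$. If $m=4$, let $B$ be the preimage of this complement, with base point the root $b_0$ of $P$ belonging to the factor $\Q$. In the latter case, pull the cover back to $B$ and remove the diagonal section.

In both cases we obtain a homomorphism $s:\pi_1(B)\to S_m$ with geometric image $A_m$ and inertia groups of order dividing $3$. Its specialization at $b_0$ is the projectivization of $W_0$. The character $\sgn\circ s$ is geometrically trivial, so it is determined by its value at $b_0$. Hence $(s,\omega\eta)$ takes values in $\bar G$.

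Pulling back \eqref{central} gives a class $o\in\Br(B)[2]$. At a closed point of $\PP^1\smallsetminus B$, the homomorphism $(s,\omega\eta)$ becomes unramified after adjoining a cube root of a uniformizer. So the residue of $o$ there is killed by $3$, and is therefore zero. It follows that $o$ comes from $\Br(\PP^1_\Q)=\Br(\Q)$. It vanishes at $b_0$, because $W_0$ is a lift. Thus $o=0$, and for every $b\in B(\Q)$ the specialization $(s_b,\omega\eta)$ lifts to a representation $W_b:G_\Q\to\GL_2(\F_\ell)$.

By Hilbert's irreducibility theorem with weak approximation (\cite[Chapter 3]{Se}), we can choose $b$ with $s_b(G_{K(\mu_\ell)})=A_m$, and so close to $b_0$ at each $v\in T$ that $s_b$ and $s_{b_0}$ are conjugate on $G_{\Q_v}$. At such a place, $W_b$ is isomorphic to a twist of $W_0$ by a character of order at most $2$. Let $W$ be the twist of $W_b$ by a global character of order at most $2$ with these local components.

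Then $W$ has the required determinant and local behaviour. The group $W(G_{K(\mu_\ell)})\subset\SL_2(\F_\ell)$ surjects onto $\PSL_2(\F_\ell)$. It has even order, so it contains the unique involution $-1$, and it is therefore all of $\SL_2(\F_\ell)$. Finally, $\det W=\omega$ on $G_K$, and $\omega$ is surjective on $G_K$. \end{proof}

\subsection{Twisted modular curves}

\begin{theorem} \label{teo-quadratic}
There are admissible elliptic curves over $K$ with infinitely many distinct $j$-invariants.
\end{theorem}

\begin{proof} Choose a large prime $t_0\equiv1\pmod{\ell p}$ that splits in $K$, with places $w_0,\bar w_0$ above it. Take $W$ as in Proposition \ref{prop-even}, with $T=\{\infty,\ell,p,t_0\}$. Fix an isomorphism $\wedge^2W\simeq\mu_\ell$ over $K$. Let $Y_W/K$ be the fine moduli scheme of elliptic curves $E$ with a symplectic isomorphism $W\simeq E[\ell]$, and let $X_W$ be its smooth compactification.

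It is well known that $X_W\simeq\PP^1_K$ (cf. \cite[\S 1]{ST}). Indeed, $X_W$ has genus zero, and its Hodge bundle is defined over $K$ and has odd degree $\#\PSL_2(\F_\ell)/12\in\{1,5\}$.

At every place $w$ above $\ell$, $p$ or $t_0$ we have $W|_{G_{K_w}}\simeq\mu_\ell\oplus\Z/\ell\Z$. Any elliptic curve over $K_w$ with this $\ell$-torsion gives a point of $Y_W(K_w)$, because the isomorphism can be made symplectic by rescaling one summand. We choose the following curves.
\begin{itemize}
\item Above $\ell$, take the canonical lift of a curve over $\F_\ell$ with exactly $\ell$ points. Such a curve exists by Deuring's theorem, and it is ordinary since its trace of Frobenius is $1$.
\item Above $p$, take the Tate curve with parameter $(p+p^3)^\ell$.
\item At $w_0$, take the Tate curve with parameter $t_0^\ell$.
\item At $\bar w_0$, take the curve given by Lemma \ref{lemma-frob} with $g=1$.
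\end{itemize}
Since $p\neq\ell$, the $p$-torsion of the universal curve over $Y_W$ has geometric monodromy group $\SL_2(\F_p)$. By Hilbert's irreducibility theorem with weak approximation on $\PP^1_K$, there are infinitely many points of $Y_W(K)$ that are close to the chosen local points and whose curves $E$ have $E[p]$ irreducible.

These curves are admissible. Conditions (1) and (2) follow from the properties of $W$ and the choice above $\ell$. Conditions (3) and (5) follow from the choices above $p$ and $t_0$, and (4) holds by construction. Since $j:Y_W\to\mathbb A^1$ has finite fibres, infinitely many $j$-invariants occur. \end{proof}

\end{document}
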